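# Exact Overlaps in the Lieb-Liniger Model: All Integrable Continuous Matrix Product States and the Condensate in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [1] the overlap between the Bose-Einstein condensate (BEC) state and the periodic Lieb-Liniger Bethe states was derived by coordinate Bethe ansatz, and its extension to continuous matrix product states (cMPS) was left open. In this paper we solve that problem for the repulsive gas and every finite bond dimension. We determine all integrable cMPS, assuming only that they are orthogonal to the Bethe states without parity symmetry, and we give their overlaps in closed form. We also obtain the overlap of the BEC state with the Bethe states of a gas in a box. It is a product of two determinants for Robin walls and the square of one determinant for hard walls.

## 1 Introduction

Overlaps with Bethe states are the input of the quench action method [2], and they compute one-point functions in defect AdS/CFT [3]. Most closed formulas concern integrable states, which overlap only with Bethe states whose rapidities are symmetric under $\lambda\to-\lambda$ [4].

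For the Lieb-Liniger gas the basic example is the BEC state. Its overlaps were conjectured in [5] and proved in [6,7] by a scaling limit of the XXZ chain. A direct derivation, based on the method of [8], was given in [1]. The non-local crosscap state was later treated in the same way [9].

More is known for spin chains. Integrable matrix product states can be produced by acting with transfer matrices on product states [3,4]. They are related to the reflection equation [10], and twisted Yangians have been used to reduce particular ones to product states [11]. Gombor's universal formula [12] gives the overlaps of a lattice state once a $K$-matrix for it is supplied.

The continuum analogues of these states are the cMPS [13,14]. To our knowledge it has not been determined which of them are integrable in the Lieb-Liniger model, a question raised in [1]. Nor do we know of a BEC overlap formula for a box at finite coupling.

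In this paper we settle both points. Our main result is that every irreducible integrable cMPS is the vacuum or a BEC state acted on by fused transfer matrices, up to a factor $e^{\kappa L}$. That such states are integrable is the continuum version of an observation in [4]. The new statement is that **there are no others**.

We do not assume a $K$-matrix, but derive one from integrability. Its leading term is nilpotent, so the classification of Molev and Ragoucy [15,16] does not apply to it directly. We apply that classification to a graded limit and then prove that the limit determines the state.

Section 2 fixes the notation and states the known facts we use. Section 3 contains the classification and the overlap formula, section 4 treats the box, and section 5 concludes. Appendix A gives a short proof of the selection rule for the BEC state, which was also asked for in [1].

## 2 The Lieb-Liniger model

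The Hamiltonian is $-\sum_j\partial_j^2+2c\sum_{j<k}\delta(x_j-x_k)$ with $c>0$. Until section 4 the particles live on a ring of length $L$.

### 2.1 The Bethe equations

Put $z_j=i\lambda_j$ and $g(z)=1+c/z$. On $\Delta_N=\{0<x_1<\dots<x_N<L\}$ the Bethe wave function is

$$\chi_{\mathbf z}(\mathbf x)=\sum_{\pi\in S_N}\prod_{j<k}g(z_{\pi_k}-z_{\pi_j})\;e^{\sum_jz_{\pi_j}x_j},\tag{2.1}$$

and $|\mathbf z\rangle=\int_{\Delta_N}\chi_{\mathbf z}\,\psi^\dagger(x_1)\cdots\psi^\dagger(x_N)|0\rangle\,d\mathbf x$. The state is on-shell when

$$e^{z_jL}=\prod_{k\ne j}\frac{z_j-z_k-c}{z_j-z_k+c}.$$

The on-shell states are complete in each $N$-particle sector [17]. They are eigenvectors [18] of the normal-ordered transfer matrix

$$t(u)=\operatorname{Tr}\,:\!\mathcal P\exp\int_0^L\begin{pmatrix}u/2&c\,\psi(x)\\ \psi^\dagger(x)&-u/2\end{pmatrix}dx\!:\,,$$

where $x$ increases from left to right. The eigenvalue is the entire function

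$$\Lambda(u)=e^{uL/2}\frac{q(u+c)}{q(u)}+e^{-uL/2}\frac{q(u-c)}{q(u)},\qquad q(u)=\prod_{j=1}^N(u+z_j).\tag{2.2}$$

### 2.2 The parity symmetric Bethe states

A Bethe state is parity symmetric if $\{z_j\}=\{-z_j\}$. By (2.2) this holds exactly when $\Lambda$ is even.

Let $\langle\alpha|=\langle0|\exp(\alpha\int_0^L\psi\,dx)$ be the BEC state. It overlaps only with parity symmetric states. For even $N$ and rapidities $\pm\lambda_1,\dots,\pm\lambda_{N/2}$ with $\lambda_j>0$, one has [1,5,6]

$$\frac{|\langle\alpha|\mathbf z\rangle|}{\||\mathbf z\rangle\|}=\prod_{j=1}^{N/2}\frac{c\,|\alpha|^2}{\lambda_j\sqrt{\lambda_j^2+c^2/4}}\;\sqrt{\frac{\det G^+}{\det G^-}}.\tag{2.3}$$

Here

$$G^\pm_{jk}=\delta_{jk}\Big[L+\sum_{l=1}^{N/2}\varphi^+_{jl}\Big]-\varphi^\pm_{jk},\qquad \varphi^\pm_{jk}=\frac{2c}{(\lambda_j-\lambda_k)^2+c^2}\pm\frac{2c}{(\lambda_j+\lambda_k)^2+c^2}.$$

The formula for odd $N$ is in [7].

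### 2.3 Continuous matrix product states

A pair $(Q,R)$ of operators on a finite-dimensional complex space $V$ defines a cMPS $\langle V|$ by

$$\langle V|\mathbf z\rangle=\int_{\Delta_N}\Psi_N\,\chi_{\mathbf z}\,d\mathbf x,\qquad \Psi_N=\operatorname{Tr}\big[e^{x_1Q}Re^{(x_2-x_1)Q}R\cdots Re^{(L-x_N)Q}\big].$$

We denote the pair also by $V$. The BEC state is the pair $(0,\alpha)$. We call $V$ **integrable** if, for all $N$ and $L$, its overlaps with on-shell states without parity symmetry vanish. By completeness this is equivalent to

$$\langle V|\,t(u)=\langle V|\,t(-u)\quad\text{for all }u,\ L.\tag{2.4}$$

A pair is irreducible if $Q$ and $R$ have no common nontrivial invariant subspace. Every pair can be made block triangular with irreducible diagonal blocks, its *factors*, and $\langle V|$ is the sum of the states of the factors.

Differentiating $\Psi_N$ with respect to the $N+1$ gaps gives the traces of all words in $Q$ and $R$. By the Brauer-Nesbitt theorem, two pairs therefore define the same state for all $L$ exactly when they have the same factors up to isomorphism.

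## 3 Overlap between the Bethe states and the integrable cMPS

### 3.1 Bond dimension two

Consider $\langle V|t(u)$. In the normal-ordered expansion, each $\psi^\dagger(y)$ inserts $R$ at $y$, and each $\psi(x)$ adds a particle at $x$ with a factor $c$. The result is the Dyson expansion of the cMPS of the pair

$$\mathcal D_uV:\qquad \tilde Q=\begin{pmatrix}Q+u/2&0\\R&Q-u/2\end{pmatrix},\qquad \tilde R=\begin{pmatrix}R&c\\0&R\end{pmatrix}\tag{3.1}$$

on $V\otimes\mathbb C^2$. Thus $\langle V|t(u)=\langle\mathcal D_uV|$. In particular $\mathcal D_w(0,\alpha)$ is an integrable cMPS of bond dimension two, with overlaps $\Lambda(w)\langle\alpha|\mathbf z\rangle$.

### 3.2 Higher bond dimensions

Let $S^z,S^\pm$ be the spin-$s$ matrices, with $[S^+,S^-]=2S^z$. Define the pair $\mathcal D_{s,w}V$ on $V\otimes\mathbb C^{2s+1}$ by

$$\tilde Q=Q+RS^-+\mu_{s,w}(S^z),\qquad\tilde R=R+cS^+,\qquad \mu_{s,w}(m)=wm+\tfrac c2(s^2-m^2).$$

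Then $\mathcal D_{1/2,u}=\mathcal D_u$. These operations carry invariant subspaces, quotients and intertwiners along with them.

Write $\sigma^z,\sigma^\pm$ for the Pauli matrices on the $\mathbb C^2$ of $\mathcal D_u$. In $\mathcal D_u\mathcal D_{s,w}V$ the two spins enter through $S^\pm+\sigma^\pm$ and through the operator $\mu_{s,w}(S^z)+u\sigma^z/2+cS^+\sigma^-$. In the basis $|m-\frac12,+\rangle$, $|m+\frac12,-\rangle$ this operator is

$$\mu_{s,w}(m+\tfrac12)-\frac u2+\begin{pmatrix}u-w+cm&0\\c\rho&0\end{pmatrix},\qquad\rho=\sqrt{(s+\tfrac12)^2-m^2}.\tag{3.2}$$

We draw two conclusions from (3.2).

*Fusion.* Take $u=w+c(s+\frac12)$. The spin-$(s+\frac12)$ vector $\big(\sqrt{s+\frac12+m},\sqrt{s+\frac12-m}\big)$ is then an eigenvector with eigenvalue $\mu_{s+1/2,w+c/2}(m)$. The other eigenvalue is $\mu_{s-1/2,w-c/2}(m)-c/2$. These two values describe an invariant subspace and its quotient. By induction, $\langle\mathcal D_{s,w}V|\mathbf z\rangle=\Lambda_s(w)\langle V|\mathbf z\rangle$ on-shell, where $\Lambda_0=1$, $\Lambda_{1/2}=\Lambda$ and

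$$\Lambda_{s+1/2}(w+\tfrac c2)=\Lambda_s(w)\Lambda(w+cs+\tfrac c2)-e^{-cL/2}\Lambda_{s-1/2}(w-\tfrac c2).$$

Call the two terms of (2.2) $a(u)$ and $d(u)$. Since $a(u)d(u+c)=e^{-cL/2}$, the recursion is solved by $\sum_{p=0}^{2s}d(u_1)\cdots d(u_p)a(u_{p+1})\cdots a(u_{2s})$ with $u_j=w+c(j-s-\frac12)$. The products telescope to

$$\Lambda_s(w)=\sum_{m=-s}^se^{L\mu_{s,w}(m)}\,\frac{q(w-cs-\frac c2)\,q(w+cs+\frac c2)}{q(w-cm-\frac c2)\,q(w-cm+\frac c2)}.\tag{3.3}$$

This function is entire in $w$.

*Exchange.* In the opposite order $\mathcal D_{s,w}\mathcal D_uV$, the matrix in (3.2) is replaced by its transpose. In the same basis the Lax operator

$$\mathcal L_{s,w}(u)=1-\frac{w+c/2+c\,(\sigma^zS^z+\sigma^+S^-+\sigma^-S^+)}{u}$$

equals $u^{-1}\begin{pmatrix}u-w-cm&-c\rho\\-c\rho&u-w+cm\end{pmatrix}$. It intertwines the matrix in (3.2) with its transpose, and it commutes with $S^\pm+\sigma^\pm$. Hence

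$$\mathcal L_{s,w}(u):\ \mathcal D_u\mathcal D_{s,w}V\to\mathcal D_{s,w}\mathcal D_uV\tag{3.4}$$

is an intertwiner.

We can now state the main result.

**Theorem 1.** *A cMPS of finite bond dimension is integrable if and only if each of its factors is either a one-dimensional pair $(\kappa,0)$ or is isomorphic to a pair*

$$\begin{aligned}R&=\alpha+c\sum_{i=1}^nS_i^+,\\ Q&=\kappa+\sum_{i=1}^n\Big[\alpha S_i^-+w_iS_i^z+\frac c2\big(s_i^2-(S_i^z)^2\big)\Big]+c\sum_{i<j}S_i^+S_j^-\end{aligned}\tag{3.5}$$

*on $\bigotimes_{i=1}^n\mathbb C^{2s_i+1}$, where $n\ge0$, $\alpha\neq0$ and $\alpha,\kappa,w_i\in\mathbb C$. For the pair (3.5) and every on-shell state,*

$$\langle V|\mathbf z\rangle=e^{\kappa L}\prod_{i=1}^n\Lambda_{s_i}(w_i)\;\langle\alpha|\mathbf z\rangle.\tag{3.6}$$

*In particular, for parity symmetric states with even $N$,*

$$\boxed{\ \frac{|\langle V|\mathbf z\rangle|}{\||\mathbf z\rangle\|}=\Big|e^{\kappa L}\prod_{i=1}^n\Lambda_{s_i}(w_i)\Big|\prod_{j=1}^{N/2}\frac{c\,|\alpha|^2}{\lambda_j\sqrt{\lambda_j^2+c^2/4}}\sqrt{\frac{\det G^+}{\det G^-}}\ }$$

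*where $\Lambda_s$ is given by (3.3) with $q(u)=\prod_{j=1}^{N/2}(u^2+\lambda_j^2)$.*

For $\kappa=0$ the pair (3.5) is $\mathcal D_{s_n,w_n}\cdots\mathcal D_{s_1,w_1}(0,\alpha)$, and $\kappa$ only contributes the factor $e^{\kappa L}$. So (3.6) and the "if" part are already proved. It remains to prove the "only if" part.

### 3.3 Determining all integrable cMPS

Write $X'=[Q,X]$ and $b_r=(\operatorname{ad}Q)^rR$. Define the rational functions

$$b(u)=(u-\operatorname{ad}Q)^{-1}R=\sum_{r\ge0}\frac{b_r}{u^{r+1}},\qquad h(u)=[R,b(u)]-c\,b(u)^2.$$

Conjugation by $\Gamma(u)=\begin{pmatrix}1&0\\b(u)&1\end{pmatrix}$ brings (3.1) to the form

$$\Gamma^{-1}\tilde Q\Gamma=\begin{pmatrix}Q+u/2&0\\0&Q-u/2\end{pmatrix},\qquad\Gamma^{-1}\tilde R\Gamma=\begin{pmatrix}R+cb(u)&c\\h(u)&R-cb(u)\end{pmatrix}.\tag{3.7}$$

For a symmetric polynomial $p(x,y)$, let $\beta(p)$ be the operator obtained from $(y-x-c)\,p$ by the linear substitution $x^ry^s\mapsto b_rb_s$. Then

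$$[Q,\beta(p)]=\beta\big((x+y)p\big),\qquad h(u)=\beta\Big(\frac1{(u-x)(u-y)}\Big),\tag{3.8}$$

where the last argument is expanded in $1/u$. Modulo $x+y$, that argument equals $1/(u^2+xy)$. Its coefficients, multiplied by powers of $x+y$, therefore span all symmetric polynomials. Quadratic expressions of this kind also occur in the Drinfeld presentation of twisted Yangians [19].

#### 3.3.1 Constructing the K-matrix

**Lemma 1.** *If $V$ is irreducible and $R\ne0$, then $h\not\equiv0$, and $\mathcal D_uV$ is irreducible for all large $|u|$.*

*Proof.* Suppose $h\equiv0$. Then $\beta=0$ by (3.8). Let $U$ be the span of the $b_r$. Taking $p=x^ry^s+x^sy^r$ gives, for all $X,Y\in U$,

$$X(Y'-cY)-X'Y+Y(X'-cX)-Y'X=0.$$

Choose a nonzero $X\in U$ with $X'=\eta X$ and $\operatorname{Re}\eta$ maximal. Then

$$X(Y'-\eta Y-cY)=(Y'-\eta Y+cY)X.$$

The map $\operatorname{ad}Q-\eta-c$ is invertible on $U$, so $XU\subset UX$. Hence $\ker X$ is invariant under $R$. It is also invariant under $Q$, so $X$ is invertible. But $Y=X$ gives $2cX^2=0$, a contradiction.

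For large $|u|$ the two diagonal blocks of $\tilde Q$ in (3.7) have disjoint spectra. An invariant subspace is thus a direct sum $M_+\oplus M_-$, with $M_\pm$ invariant under $Q$ and $R\pm cb(u)$. These pairs tend to $(Q,R)$, and irreducibility is an open condition, so each $M_\pm$ is $0$ or $V$. The off-diagonal blocks $c$ and $h(u)$ are nonzero, which forces $M_+=M_-$. ∎

**Lemma 2.** *Let $V$ be a factor of an integrable pair, with $R\ne0$. Then $\mathcal D_uV\cong\mathcal D_{-u}V$ for all large $|u|$.*

*Proof.* Let $V_j$ be the factors of the integrable pair. By (2.4), the collections $\{\mathcal D_uV_j\}$ and $\{\mathcal D_{-u}V_j\}$ have the same factors. If $R_j=0$, the factors of $\mathcal D_{\pm u}V_j$ are one-dimensional. Otherwise $\mathcal D_{\pm u}V_j$ is irreducible by Lemma 1. Hence $\mathcal D_uV\cong\mathcal D_{-u}V_j$ for some $j$.

The isomorphism matches the blocks of (3.7) on which the spectrum of $\tilde Q$ is near $u/2$. It gives

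$$\big(Q,\,R+cb(u)\big)\cong\big(Q_j,\,R_j-cb^{(j)}(-u)\big),$$

where $b^{(j)}$ is the function $b$ of $V_j$. If this holds for one $j$ along a sequence $u\to\infty$, then $V$ and $V_j$ have the same traces of words, so $V\cong V_j$. ∎

From now on $V$ is as in Lemma 2. The isomorphism $K(u):\mathcal D_uV\to\mathcal D_{-u}V$ is unique up to a scalar. It solves a linear system with polynomial coefficients, so we may take it rational in $u$. The idea of obtaining a $K$-matrix as an intertwiner of dressed matrices comes from [10].

Write $K=\begin{pmatrix}A&B\\C&D\end{pmatrix}$. The intertwining relations include

$$\begin{gathered}{}[Q,B]=0,\qquad[Q,A]=uA+BR,\qquad[Q,D]=-uD-RB,\\ [R,B]=c(A-D),\qquad[R,A]=-cC.\end{gathered}\tag{3.9}$$

#### 3.3.2 The spectrum of R

**Lemma 3.** *There is $\alpha\ne0$ such that $E=R-\alpha$ is nilpotent and*

$$[R,R']=c\,(R^2-\alpha^2).\tag{3.10}$$

*Proof.* Comparing spectra in (3.7), we have $\Gamma(-u)^{-1}K\Gamma(u)=\begin{pmatrix}0&B\\\bar B&0\end{pmatrix}$, where $B$ and $\bar B$ are invertible and commute with $Q$. The relation for $\tilde R$ gives

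$$Bh(u)=c\bar B,\qquad B\big(R-cb(u)\big)=\big(R+cb(-u)\big)B,\qquad\bar B\big(R+cb(u)\big)=\big(R-cb(-u)\big)\bar B.$$

The leading coefficients of $B$ and $\bar B$ at $u=\infty$ thus commute with $Q$ and $R$, so they are scalars. Hence $h=cB^{-1}\bar B$ commutes with $Q$, and its leading coefficient is a nonzero scalar.

By (3.8), $\beta$ now vanishes on all symmetric multiples of $x+y$. Therefore

$$h(u)=\beta\Big(\frac1{u^2+xy}\Big)=\sum_{r\ge0}\frac{(-1)^r}{u^{2r+2}}\big([b_r,b_r']-c\,b_r^2\big).$$

Let $r$ label the first nonzero term and put $X=b_r$. Then $[X,X']=cX^2+\nu$ with a scalar $\nu\ne0$. It follows that $(\operatorname{ad}X)^3Q=0$, so $Q$ commutes with every spectral projector $\Pi$ of $X$.

Let $\alpha$ be the eigenvalue belonging to $\Pi$. From $\operatorname{Tr}\Pi[X,X']=0$ we get $c\alpha^2+\nu=0$, so $\alpha\ne0$. If $r\ge1$, then $\operatorname{Tr}\Pi X=\operatorname{Tr}\Pi[Q,b_{r-1}]=0$, which contradicts $\alpha\neq0$. So $X=R$. Now $\Pi$ commutes with $Q$ and $R$, and $\Pi=1$ by irreducibility. ∎

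We normalize $K$ by

$$B=-\frac u\alpha\,k(u),\qquad k(u)=1+\frac{k_1}u+\frac{k_2}{u^2}+\cdots.\tag{3.11}$$

From (3.9) we get $A=-Bb(u)$, $D=b(-u)B$ and $[k,R]=c\big(kb(u)+b(-u)k\big)$. Expanding in $1/u$ gives $[k_1,R]=0$, $[k_2,R]=2cR'$ and

$$A=\frac R\alpha+O(u^{-1}),\qquad A-D=\frac{2R'}{\alpha u}+O(u^{-2}),\qquad C=O(u^{-1}).\tag{3.12}$$

These expansions use only (3.9) and (3.11). Since $V$ is irreducible, $k_1$ and $k_2-2cQ$ are moreover scalars. Thus **$Q$ and $R$ lie in the algebra generated by the coefficients of $A$ and $B$.**

#### 3.3.3 The reflection equation

Let $\mathcal R(u)=u-cP$, where $P$ is the permutation on $\mathbb C^2\otimes\mathbb C^2$. Up to a scalar and a shift of $u$, this is (3.4) for $s=\frac12$. We claim that

$$\mathcal R(u-v)K_1(u)\mathcal R(u+v)K_2(v)=K_2(v)\mathcal R(u+v)K_1(u)\mathcal R(u-v).\tag{3.13}$$

Both sides intertwine $\mathcal D_u\mathcal D_vV$ with $\mathcal D_{-u}\mathcal D_{-v}V$. By Lemma 1, applied twice, the first pair is irreducible for a Zariski dense set of $(u,v)$. The two sides thus differ by a rational scalar factor. Their determinants agree, so this factor is a constant root of unity. At $u=v$ the two sides coincide, so it equals one.

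Schur's lemma also shows that $K(-u)K(u)$ is a scalar, which is necessarily even in $u$.

We need two components of (3.13), the usual exchange relations of [20]:

$$\begin{aligned}(u-v)(u+v-c)A(v)B(u)={}&(u-v-c)(u+v)B(u)A(v)\\&+c(u+v)B(v)A(u)+c(u-v)B(v)D(u),\\ (u^2-v^2)D(u)B(v)={}&(u+v-c)\big[cB(u)D(v)+(u-v-c)B(v)D(u)\big]\\&-c^2A(u)B(v)-c(u-v-c)A(v)B(u).\end{aligned}\tag{3.14}$$

Together they allow $A$ and $D$ to be moved to the right of $B$.

Now let $W$ be a pair (3.5) with $\kappa=0$, and put $T(u)=\mathcal L_{s_1,w_1}(u)\cdots\mathcal L_{s_n,w_n}(u)$. For the BEC state the intertwiner is $1-u\sigma^+/\alpha$. By (3.4), an intertwiner $\mathcal D_uW\to\mathcal D_{-u}W$ is

$$K_W(u)=T(-u)^{-1}\Big(1-\frac u\alpha\sigma^+\Big)T(u).\tag{3.15}$$

It obeys (3.9) and (3.11), and hence (3.12). Since $\mathcal L_{s,w}(-u)^{-1}\propto\mathcal L_{s,-w}(u)$, it has Sklyanin's dressed form [20], so it also obeys (3.13).

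#### 3.3.4 Taking the graded limit

We use the following published result. It is Proposition 4.5 of [16] for the reflection algebra $\mathcal B(2,0)$, and it rests on [15].

> Let $K^\circ(u)=1+O(u^{-1})$ be a formal solution of (3.13), with $K^\circ(-u)K^\circ(u)$ scalar, whose entries act irreducibly on a finite-dimensional space. Then $K^\circ$ is isomorphic to $\phi(u)\,T(-u)^{-1}T(u)$ for some spins $s_i$, some $w_i\in\mathbb C$ and a scalar series $\phi=1+O(u^{-1})$.

In [16] the scalar is normalized to one, and the solution is written as $\hat T(u)\hat T(-u)^{-1}$ with $\hat T$ a product of Lax operators. The two forms agree under $\hat T(u)\propto T(-u)^{-1}$.

Our $K$ grows like $-u\sigma^+/\alpha$, so we first remove this term. Complete $E=R-\alpha$ to an $\mathfrak{sl}_2$ triple on $V$, with $[H,E]=2E$. The operator $K(u)$ commutes with $E+c\sigma^+$, the raising operator of an $\mathfrak{sl}_2$ acting on $V\otimes\mathbb C^2$. Hence $K$ has only components of non-negative weight under $\operatorname{ad}(H+\sigma^z)$.

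Let $K^\circ$ be the component of weight zero, with entries $A^\circ,B^\circ,C^\circ,D^\circ$. Taking this component respects products of operators of non-negative weight. So $K^\circ$ satisfies (3.13), and $K^\circ(-u)K^\circ(u)$ is scalar.

The entry $B^\circ$ is the part of $B$ of $H$-weight $-2$. It is $O(u^{-1})$ because $k_1$ is a scalar. Together with (3.12) this gives $K^\circ=1+O(u^{-1})$.

Let $R'_0$ be the weight-zero part of $R'=[Q,E]$. The weight-two part of (3.10) reads $[E,R'_0]=2\alpha cE$. Thus $R'_0+\alpha cH$ has weight zero and lies in both the kernel and the image of $\operatorname{ad}E$. By $\mathfrak{sl}_2$ theory it vanishes, and (3.12) gives

$$A^\circ-D^\circ=-\frac{2cH}u+O(u^{-2}).\tag{3.16}$$

The matrix $T(-u)^{-1}T(u)$ is the weight-zero part of (3.15), and it obeys (3.16) with $H=2\sum_iS_i^z$.

#### 3.3.5 Identifying the state

Choose a composition series of $V$ for the entries of $K^\circ$. By (3.16) its terms are $H$-invariant. Take the first term that meets the top eigenspace of $H$.

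By the quoted result, the corresponding quotient is the space of some pair $W$ of the form (3.5), with $K^\circ=\phi\,T(-u)^{-1}T(u)$. We give $W$ the same $\alpha$ as $V$, and $\kappa=0$. Note that

$$\dim W\le\dim V.\tag{3.17}$$

The top eigenspace of $W$ is a line, spanned by the vector $\xi_W$ with all spins up. So the chosen term meets the top eigenspace of $V$ in a line, spanned by a vector $\xi$.

On the top eigenspace $A$ and $D$ act as $A^\circ$ and $D^\circ$. Hence $\xi$ is a common eigenvector of all $A(u)$ and $D(u)$. Its eigenvalues equal those of the diagonal entries of $\phi K_W$ on $\xi_W$. In particular $\phi$ is rational.

We now work on $V\oplus W$ with the matrix $K\oplus\phi K_W$. It satisfies (3.9), (3.12) and (3.14). The vector $\zeta=(\xi,\xi_W)$ is a common eigenvector of $A$ and $D$. By (3.12), $R\zeta=\alpha\zeta$ and $R'\zeta=\theta\zeta$ for some $\theta$.

Let $F_p$ be the span of the vectors $B(u_1)\cdots B(u_j)\zeta$ with $j\le p$, and let $F=\bigcup_pF_p$. By (3.14), each $F_p$ is invariant under $A$ and $D$. From (3.9),

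$$[R,B]=c(A-D),\qquad[R',B]=[Q,[R,B]]=cu(A+D)+c(BR+RB).$$

Induction on $p$, starting from $F_{-1}=0$, gives

$$(R-\alpha)F_p\subset F_{p-1},\qquad(R'-\theta-2\alpha c\,p)F_p\subset F_{p-1}.$$

Since $\alpha c\ne0$, the eigenvalue $\theta$ of $R'$ has multiplicity one on $F$.

Let $\mathcal A$ be the algebra generated by the coefficients of $A$, $B$ and $D$. The space $F$ is an $\mathcal A$-module, and $V$ is an irreducible $\mathcal A$-module by the end of section 3.3.2. So the projection $F\to V$ is onto.

The kernel of the projection $F\to W$ is either $0$ or $V\oplus0$. In the second case $F$ would contain two independent $\theta$-eigenvectors, $\zeta$ and $(\xi,0)$, which is impossible. Hence $\dim V\le\dim F\le\dim W$. By (3.17), both projections are isomorphisms.

We may thus identify $V$ with $W$ so that $A$, $B$ and $D$ agree. By (3.12) the two operators $R$ agree. By (3.9) the difference of the two operators $Q$ commutes with $\mathcal A$, so it is a scalar $\kappa$. Therefore $V$ has the form (3.5).

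Finally, an irreducible factor with $R=0$ is one-dimensional. This completes the proof of Theorem 1. ∎

### 3.4 Two consequences

For $n=1$ the pair (3.5) is always irreducible. Indeed, the invariant subspaces of $S^+$ are spanned by the highest weight vectors $|s\rangle,\dots,|m\rangle$, and $\alpha S^-$ preserves no proper nonzero one. Irreducible integrable cMPS therefore exist in every bond dimension. In prime dimension they are exactly this family with the three parameters $\alpha,\kappa,w$.

Equation (3.10) shows that every irreducible integrable cMPS with $R\ne0$ satisfies

$$(\partial_{j+1}-\partial_j-c)\Psi_N\big|_{x_{j+1}=x_j}=-c\alpha^2\,\Psi_{N-2},$$

where $x_j$ and $x_{j+1}$ are omitted on the right. No increase of the bond dimension can make such a state obey the Lieb-Liniger contact condition.

## 4 Overlap between the Bethe states in a box and the BEC state

We now impose $\partial_1\Phi=\gamma\Phi$ at $x_1=0$ and $\partial_N\Phi=-\gamma'\Phi$ at $x_N=L$. Gaudin's wave function [21], in its form for Robin walls, is

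$$\Phi_{\mathbf z}=\sum_{\epsilon\in\{\pm1\}^N}\prod_j\omega(y_j)\prod_{j<k}g(y_j+y_k)\;\chi_{\mathbf y},\qquad y_j=\epsilon_jz_j.\tag{4.1}$$

Here $\omega(t)=1+\gamma/t$, or $\omega(t)=1/t$ for a hard wall at the origin. The second wall imposes

$$e^{2z_jL}=\frac{(z_j-\gamma)(z_j-\gamma')}{(z_j+\gamma)(z_j+\gamma')}\prod_{k\ne j}\frac{(z_j-z_k-c)(z_j+z_k-c)}{(z_j-z_k+c)(z_j+z_k+c)}.$$

Hard walls correspond to $\gamma,\gamma'\to\infty$. We will not need these equations, so the result holds both on- and off-shell.

For a function $f$ define

$$\mathsf D[f]=\frac{\det_{1\le j,k\le N}\big[f(z_j)(z_j+\frac c2)^{2k-2}+f(-z_j)(z_j-\frac c2)^{2k-2}\big]}{\prod_{j<k}(z_k^2-z_j^2)}.$$

Expand the determinant row by row and use Vandermonde's formula, as in the treatment of open chains in [22]. This gives

$$\mathsf D[f]=\sum_\epsilon\prod_jf(y_j)\prod_{j<k}g(y_j+y_k).\tag{4.2}$$

Note that $\mathsf D[f]$ is even in each $z_j$ separately. We work with generic $z_j$; the final formulas extend by continuity.

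### 4.1 The off-shell overlap

We first need the identity

$$J(\mathbf z):=\sum_{\pi\in S_N}\frac{\prod_{j<k}g(z_{\pi_k}-z_{\pi_j})}{\prod_k(z_{\pi_1}+\dots+z_{\pi_k})}=\prod_j\frac1{z_j}\prod_{j<k}g(z_j+z_k).\tag{4.3}$$

It is known from the flat KPZ problem [23], and we include a proof. Fixing $\pi_N=l$ and using induction reduces it to

$$\sum_lz_l\prod_{j\ne l}\frac{g(z_l-z_j)}{g(z_l+z_j)}=\sum_lz_l.\tag{4.4}$$

The one-form $(t+\frac c2)\prod_j\frac{g(t-z_j)}{g(t+z_j)}\,dt$ is invariant under $t\to-t-c$. Its residues at $z_l$ and at $-z_l-c$ both equal $c$ times the $l$-th term on the left of (4.4). At infinity the product is $1+2c\sum_jz_j/(t+\frac c2)^2+O(t^{-4})$. The residue theorem gives (4.4).

The integral of a single plane wave is [1]

$$\int_{\Delta_N}e^{\sum_jz_jx_j}d\mathbf x=\sum_{j=0}^N\frac{(-1)^j\,e^{L(z_{j+1}+\dots+z_N)}}{\prod_{k>j}(z_{j+1}+\dots+z_k)\prod_{k\le j}(z_k+\dots+z_j)}.$$

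Insert this in (2.1), and group the terms by the set $I$ of rapidities in the exponential. The sum over the orderings of $I$ gives $J(\mathbf z_I)$. The sum over the orderings of its complement $\bar I$, read backwards, gives $J(-\mathbf z_{\bar I})$. Thus

$$\int_{\Delta_N}\chi_{\mathbf z}\,d\mathbf x=\sum_Ie^{L\sum_{a\in I}z_a}J(\mathbf z_I)J(-\mathbf z_{\bar I})\prod_{a\in I,\,b\in\bar I}g(z_a-z_b).$$

Put $\epsilon_j=1$ on $I$ and $\epsilon_j=-1$ on $\bar I$. Then (4.2) and (4.3) give

$$\int_{\Delta_N}\chi_{\mathbf z}\,d\mathbf x=e^{L\sum_jz_j/2}\;\mathsf D\big[e^{tL/2}/t\big].\tag{4.5}$$

Off-shell determinant and sum formulas of this type are known for periodic spin chains [24].

### 4.2 The overlap in the box

Apply (4.5) to each term of (4.1). The determinant in (4.5) does not depend on the signs $\epsilon_j$, so it comes out of the sum. What remains is again of the form (4.2). We have proved the following.

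**Theorem 2.** *For every $N$, the overlap of the BEC state with the state (4.1) is*

$$\boxed{\ \langle\alpha|\Phi_{\mathbf z}\rangle=\alpha^N\;\mathsf D\big[\omega(t)\,e^{tL/2}\big]\;\mathsf D\big[e^{tL/2}/t\big]\ }$$

*For a hard wall at the origin it equals $\alpha^N\,\mathsf D[e^{tL/2}/t]^2$.*

As a check, take one particle and a hard wall. Then $\Phi=2\sinh(zx)/z$, and its integral is $\big(2\sinh(zL/2)/z\big)^2$, as the theorem states.

## 5 Conclusion

We have extended the overlap formula of [1] from the BEC state to all integrable cMPS of finite bond dimension, by proving that the family (3.5) exhausts their nontrivial irreducible factors. We have also found the BEC overlaps in a box, where the sum over $2^NN!$ plane waves reduces to two $N\times N$ determinants.

Theorem 1 concerns the repulsive gas and cMPS closed by a trace, with matrices independent of $L$. Theorem 2 refers to the normalization (4.1); we have not computed the norm of that state. The attractive and multi-component gases are natural next cases.

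## Appendix A. Vanishing of the BEC overlap without parity symmetry

Let $\mathbf z$ be on-shell on the ring. The entries of the determinant in (4.5) are $e_k(z_j)$, where

$$e_k(t)=\frac{e^{tL/2}(t+\frac c2)^{2k-2}-e^{-tL/2}(t-\frac c2)^{2k-2}}t.$$

These are entire functions of $t^2$. Hence $\mathsf D[e^{tL/2}/t]$ is the determinant of their divided differences at the nodes $z_j^2$, also when some nodes coincide.

The polynomial

$$p(t)=q(t-\tfrac c2)\,q(-t-\tfrac c2)-q(t+\tfrac c2)\,q(-t+\tfrac c2)$$

is even and has degree at most $2N-2$. Write $p=\sum_{k=1}^Np_kt^{2k-2}$. Substitution in (2.2) gives

$$\sum_{k=1}^Np_k\,e_k(t)=\frac{\Lambda(-t)-\Lambda(t)}t\,\prod_{j=1}^N(z_j^2-t^2).$$

If $\mathbf z$ is not parity symmetric, the right side is not identically zero, so $p\ne0$. The first factor on the right is entire in $t^2$, so all divided differences of the right side at the nodes vanish. The columns of the determinant are therefore dependent, and $\langle\alpha|\mathbf z\rangle=0$.

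## References

1. H.-H. Chen, *Exact overlaps in the Lieb-Liniger model from coordinate Bethe ansatz*, arXiv:2003.02711.
2. J.-S. Caux and F. H. L. Essler, Phys. Rev. Lett. 110 (2013) 257203.
3. I. Buhl-Mortensen, M. de Leeuw, C. Kristjansen and K. Zarembo, JHEP 02 (2016) 052.
4. L. Piroli, B. Pozsgay and E. Vernier, *What is an integrable quench?*, arXiv:1709.04796.
5. J. De Nardis, B. Wouters, M. Brockmann and J.-S. Caux, Phys. Rev. A 89 (2014) 033601.
6. M. Brockmann, arXiv:1402.1471.
7. M. Brockmann, J. De Nardis, B. Wouters and J.-S. Caux, arXiv:1403.7469.
8. Y. Jiang and B. Pozsgay, *On exact overlaps in integrable spin chains*, arXiv:2002.12065.
9. M. He and Y. Jiang, *Integrable crosscap states: from spin chains to 1D Bose gas*, arXiv:2305.16046.
10. B. Pozsgay, L. Piroli and E. Vernier, *Integrable matrix product states from boundary integrability*, arXiv:1812.11094.
11. M. de Leeuw, T. Gombor, C. Kristjansen, G. Linardopoulos and B. Pozsgay, *Spin chain overlaps and the twisted Yangian*, arXiv:1912.09338.
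12. T. Gombor, arXiv:2410.23282, arXiv:2505.20234 and arXiv:2610.37285.
13. F. Verstraete and J. I. Cirac, Phys. Rev. Lett. 104 (2010) 190405.
14. I. Maruyama and H. Katsura, arXiv:1003.5463.
15. A. I. Molev, *Finite-dimensional irreducible representations of twisted Yangians*, J. Math. Phys. 39 (1998) 5559, arXiv:q-alg/9711022.
16. A. I. Molev and E. Ragoucy, *Representations of reflection algebras*, Rev. Math. Phys. 14 (2002) 317, arXiv:math/0107213.
17. T. C. Dorlas, Commun. Math. Phys. 154 (1993) 347.
18. V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions*, Cambridge University Press (1993); B. Vlaar, arXiv:1207.0723.
19. K. Lu, W. Wang and W. Zhang, *A Drinfeld type presentation of twisted Yangians*, arXiv:2308.12254.
20. E. K. Sklyanin, J. Phys. A 21 (1988) 2375.
21. M. Gaudin, Phys. Rev. A 4 (1971) 386.
22. N. Kitanine, J.-M. Maillet, G. Niccoli and V. Terras, J. Phys. A 50 (2017) 224001.
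23. P. Le Doussal and P. Calabrese, J. Stat. Mech. (2012) P06001.
24. B. Pozsgay, J. Stat. Mech. (2014) P06011; O. Foda and K. Zarembo, J. Stat. Mech. (2016) 023107; T. Gombor and B. Pozsgay, arXiv:2101.10354.
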